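\documentclass[prd,twocolumn,reprint,nofootinbib]{revtex4-1}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\gev}{\text{GeV}}
\newcommand{\mev}{\text{MeV}}
\newcommand{\mC}{m_{H^\pm}}

\begin{document}
\title{The 2HDM Inverted Hierarchy under the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exotic decays between the neutral scalars of the Two Higgs Doublet Model (2HDM) probe the alignment limit at the LHC. In the Type-I model, however, the limits fade at large $\tan\beta$ and away from alignment, and they are usually quoted for a single value of $m_{12}^2$. In this paper we derive limits that hold for every $m_{12}^2$ in the inverted hierarchy $m_H>m_A$, where $H\to AZ$ can be open. Tree-level stability and unitarity give a closed-form bound on $m_H^2-m_A^2$ for arbitrary mixing. In the alignment limit this bound is optimal. Together with the $A\to\tau\tau$ search it excludes all $\tan\beta$ for $m_H>372$, $451$ and $580$~GeV at $m_A=200$, $250$ and $300$~GeV. Away from alignment, large splittings are forbidden in a band of intermediate $\tan\beta$ at any mass scale. Above this band they require a minimal misalignment, which guarantees the decay $A\to hZ$. For $m_A=250~(300)$~GeV and $m_H>470~(600)$~GeV, we find that the LHC requires $\tan\beta>6$ for every mixing angle.
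\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The 125~GeV boson found at the Large Hadron Collider (LHC)~\cite{ATLASh,CMSh} behaves like the Higgs boson of the Standard Model (SM). Whether it is the only scalar at the weak scale is still an open question. The Two Higgs Doublet Model (2HDM)~\cite{Branco} is the standard setting in which to ask it. Besides the observed state $h$, it predicts a CP-even scalar $H$, a pseudoscalar $A$ and a charged pair $H^\pm$.

These states can be probed indirectly through the couplings of $h$, or directly through their decays. In the alignment limit $\cos(\beta-\alpha)=0$, both the coupling shifts and the decays into $VV$, $hZ$ and $hh$ disappear at tree level. The exotic decays $A\to HZ$ and $H\to AZ$ do not~\cite{Coleppa,Dorsch14}. Kling, Su and Su~\cite{KSS} showed that they cover regions which the other probes miss. Further searches~\cite{CMSZA,ATLASZH,ATLASZHtt} and interpretations~\cite{LSSS} are available, and a given parameter point can be tested with public tools~\cite{HiggsTools}. The limits of Ref.~\cite{KSS} have three restrictions in the Type-I model. Their reach in the $m_A$--$m_H$ plane is small at $\tan\beta=7$ and is lost at larger values, they weaken away from alignment, and they assume one value of the soft breaking parameter $m_{12}^2$.

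Theoretical constraints are known to matter in the inverted hierarchy $m_H>m_A$. Kling, No and Su~\cite{KNS} pointed out that the usual choice of $m_{12}^2$ destabilizes the aligned potential when $H\to AZ$ is open. Dorsch {\it et al.}~\cite{Dorsch16} observed that very large splittings in the alignment limit need $\tan\beta\sim1$. They also mapped theoretical and Run~1 constraints, including $A\to hZ$, for several benchmark spectra. Benbrik {\it et al.}~\cite{Benbrik} scanned over $m_{12}^2$ in the alignment limit, with $\tan\beta=1,5,10,20$ in the Type-I model, and concluded that the $H\to AZ$ region is entirely excluded.

In this paper we build on these observations and treat $m_{12}^2$, $\tan\beta$ and $\cos(\beta-\alpha)$ as continuous free parameters. In the alignment limit we find the exact theoretical boundary, including a window that the scan of Ref.~\cite{Benbrik} did not find. Away from alignment we obtain a gap in $\tan\beta$ that is independent of the mass scale, a lower bound on $\text{BR}(A\to hZ)$, and an LHC limit on $\tan\beta$ that is independent of the mixing. To our knowledge these three results are new. All of them are derived analytically, with no parameter scan or simulation.

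We introduce the model and derive the bound on the mass splitting in Sec.~\ref{sec:2hdm}. The experimental input is collected in Sec.~\ref{sec:collider}. Section~\ref{sec:aligned} treats the alignment limit and Sec.~\ref{sec:general} general mixing. Our conclusions are in Sec.~\ref{sec:con}.

\section{The 2HDM}
\label{sec:2hdm}

We consider the CP-conserving potential with a softly broken $\mathcal Z_2$ symmetry,
\begin{align}
V&=m_{11}^2|\Phi_1|^2+m_{22}^2|\Phi_2|^2-m_{12}^2(\Phi_1^\dagger\Phi_2+\text{h.c.})\nonumber\\
&+\tfrac12\lambda_1|\Phi_1|^4+\tfrac12\lambda_2|\Phi_2|^4+\lambda_3|\Phi_1|^2|\Phi_2|^2\nonumber\\
&+\lambda_4|\Phi_1^\dagger\Phi_2|^2+\tfrac12\lambda_5\big[(\Phi_1^\dagger\Phi_2)^2+\text{h.c.}\big],
\end{align}
with $v=246~\gev$ and $m_H>m_h=125~\gev$. In the Type-I model all fermions couple to $\Phi_2$. We write $t=\tan\beta$, $c=\cos(\beta-\alpha)$ and $s=\sin(\beta-\alpha)>0$, and define
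\be
\begin{gathered}
\Delta=m_H^2-m_A^2,\qquad \delta=m_H^2-m_h^2,\\
D=m_H^2-\frac{m_{12}^2}{\sin\beta\cos\beta},\\
\kappa_1=s-ct,\qquad \kappa_2=s+c/t .
\end{gathered}
\ee
The standard relations between quartic couplings and masses, Eq.~(2.9) of Ref.~\cite{KNS}, then read
\be
\begin{aligned}
v^2\lambda_1&=m_h^2+\delta(1-\kappa_1^2)+Dt^2,\\
v^2\lambda_2&=m_h^2+\delta(1-\kappa_2^2)+D/t^2,\\
v^2\lambda_3&=m_h^2+\delta(1-\kappa_1\kappa_2)+D-2(m_H^2-\mC^2),\\
v^2\lambda_4&=m_H^2+m_A^2-2\mC^2-D,\\
v^2\lambda_5&=\Delta-D .
\end{aligned}
\label{eq:lam}
\ee
The combinations $\lambda_\pm=\lambda_3+\lambda_4\pm\lambda_5$ do not depend on $\mC$:
\be
\begin{aligned}
v^2\lambda_+&=m_h^2+\delta(1-\kappa_1\kappa_2)-D,\\
v^2\lambda_-&=m_h^2+\delta(1-\kappa_1\kappa_2)+D-2\Delta .
\end{aligned}
\label{eq:lampm}
\ee

Vacuum stability requires~\cite{DM,GH}
\be
\lambda_1,\lambda_2\ge0,\qquad \lambda_3,\lambda_+,\lambda_-\ge-\sqrt{\lambda_1\lambda_2}\,,
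\label{eq:bfb}
\ee
where we include the boundary. Tree-level unitarity~\cite{KKT,AAN,KNS} limits to $8\pi$ the moduli of
\be
\begin{gathered}
\lambda_3\pm\lambda_4,\quad \lambda_3\pm\lambda_5,\quad \lambda_3+2\lambda_4\pm3\lambda_5,\\
\tfrac12\Big[\lambda_1+\lambda_2\pm\sqrt{(\lambda_1-\lambda_2)^2+4\lambda_{4,5}^2}\,\Big],\\
\tfrac12\Big[3(\lambda_1+\lambda_2)\pm\sqrt{9(\lambda_1-\lambda_2)^2+4(2\lambda_3+\lambda_4)^2}\,\Big].
\end{gathered}
\label{eq:uni}
\ee
The last line implies
\be
v^2\lambda_{1,2}\le U\equiv \frac{8\pi v^2}{3}=(712~\gev)^2 .
\ee

The choice of Ref.~\cite{KSS} is $D=0$. For $c=0$ it is stable only if $\Delta\le m_h^2$~\cite{KNS}, which leaves $H\to AZ$ open only for $m_A+m_H<172~\gev$. The inverted hierarchy therefore has to be studied with $D$ free.

We trade $D$ for $X=v^2\lambda_1$, using
\be
\begin{aligned}
1-\kappa_1^2&=2sct-c^2(t^2-1),\\
1-\kappa_2^2&=c^2(1-t^{-2})-2sc/t,\\
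1-\kappa_1\kappa_2&=2c^2+sc\,(t-1/t).
\end{aligned}
\ee
Equations~\eqref{eq:lam} and \eqref{eq:lampm} become
\be
\begin{aligned}
v^2\lambda_2&=m_h^2+(X-m_h^2)/t^4-\delta\,Q,\\
v^2\lambda_-&=m_h^2+(X-m_h^2)/t^2+\delta\,P-2\Delta,
\end{aligned}
\label{eq:X}
\ee
where
\be
\begin{aligned}
P&=(t-3/t)\,sc+(3-t^{-2})\,c^2,\\
Q&=(1+t^{-2})\big[2sc/t-(1-t^{-2})\,c^2\big].
\end{aligned}
\ee
Both lines of Eq.~\eqref{eq:X} grow with $X$. The conditions $\lambda_2\ge0$ and $\lambda_-\ge-\sqrt{\lambda_1\lambda_2}$ are thus weakest at $X=U$. With $K=U-m_h^2$ and $Y_0=m_h^2+K/t^4$, every stable and unitary point satisfies
\be
\begin{gathered}
Y\equiv Y_0-\delta\,Q\ge0,\\
2\Delta\le m_h^2+K/t^2+\delta\,P+\sqrt{UY}\,.
\end{gathered}
\label{eq:master}
\ee
Neither $m_{12}^2$ nor $\mC$ appears here, and the Yukawa type has not been used. The condition on $\lambda_3$ gives the same inequality with $m_A$ replaced by $\mC$.

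To see when this bound is attained, take $\lambda_1=8\pi/3$ and $\lambda_-=-\sqrt{\lambda_1\lambda_2}$, and choose $\mC$ such that $2\lambda_3+\lambda_4=0$. Then $\lambda_4=-2\lambda_3=\lambda_++\lambda_-$ and $\lambda_5=(\lambda_+-\lambda_-)/2$. The first line of Eq.~\eqref{eq:uni} reduces to $\lambda_4/2$, $-3\lambda_4/2$, $-\lambda_\pm$ and $3\lambda_\pm$, and the last line to $3\lambda_{1,2}$. The middle line is bounded by $\max(\lambda_1,\lambda_2)+|\lambda_{4,5}|$. All of Eqs.~\eqref{eq:bfb} and \eqref{eq:uni} therefore hold, provided that $\lambda_2\le8\pi/3$ and
\be
-\sqrt{\lambda_1\lambda_2}\le\lambda_+\le\min\big(3\sqrt{\lambda_1\lambda_2},\,8\pi/3\big).
\label{eq:sharp}
\ee

For later use we linearize the square root. Any $k>0$ gives $\sqrt{UY}\le kY+U/4k$, and hence
\be
\Delta\le G(k)+\frac{\delta}{2}\big[a_1(k)\,sc+a_2(k)\,c^2\big],
\label{eq:family}
\ee
with
\be
\begin{aligned}
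G(k)&=\tfrac12\big[m_h^2+K/t^2+kY_0+U/4k\big],\\
a_1(k)&=t-3/t-2k(1+t^{-2})/t,\\
a_2(k)&=3-t^{-2}+k(1-t^{-4}).
\end{aligned}
\ee

\section{Collider Constraints on the Pseudoscalar}
\label{sec:collider}

In the inverted hierarchy the rates of $H$ depend on $m_{12}^2$ through $H\to AA$, $hh$ and $H^+H^-$. The rates of $A$ do not, so we use only searches for $A$ and measurements of $h$. Each search is applied separately at 95\% C.L.

\begin{description}
\item[Precision Higgs Measurements]
For the Type-I model we adopt $|c|\le0.2$, as in Ref.~\cite{ADP}. This number enters only in Sec.~\ref{sec:gap}. Elsewhere we need only the weak condition $|\kappa_2/s|\ge0.8$ on the ratio of the fermion and gauge couplings of $h$. It keeps $\text{BR}(h\to bb)$ above 87\% of its SM value.
\item[Conventional Channels]
The ATLAS limits on $\sigma(gg\to A)\times\text{BR}(A\to\tau\tau)$ range from 240~fb to 1.2~fb for masses of 0.2--2.5~TeV~\cite{ATLAStautau}. We use the weakest value, $L_{\tau\tau}=0.24$~pb, at every mass.
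\item[Exotic Decays into the SM Higgs]
The ATLAS limits on $\sigma(gg\to A)\times\text{BR}(A\to hZ)$, obtained with $h\to bb$, range from 0.6~pb at 220~GeV to 3~fb at 2~TeV~\cite{ATLASZh}. We again take the weakest value, and relax it to $L_{hZ}=0.7$~pb to allow for a smaller $\text{BR}(h\to bb)$.
\item[Charged Higgs]
All collider statements assume $\mC\ge m_A$. This includes both choices favored by electroweak precision data, $\mC=m_A$ and $\mC=m_H$.
\end{description}

The pseudoscalar is then the lightest new state. Its Type-I production cross section is $\sigma_0/t^2$. Its width into fermions and gauge bosons is $\Gamma_0/t^2$, of which a fraction $b$ goes into $\tau\tau$. The remaining width is $c^2\Gamma_{hZ}$, with
\be
\Gamma_{hZ}=\frac{\big[(m_A^2-m_h^2-m_Z^2)^2-4m_h^2m_Z^2\big]^{3/2}}{16\pi v^2m_A^3}.
\ee
Writing $r=\Gamma_{hZ}/\Gamma_0$, we have
\be
\begin{gathered}
B\equiv\text{BR}(A\to hZ)=\frac{r\,t^2c^2}{1+r\,t^2c^2},\\
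\text{BR}(A\to\tau\tau)=b\,(1-B).
\end{gathered}
\label{eq:BR}
\ee

\begin{table}[t]
\centering
\begin{tabular}{l|c|c|c}
\hline\hline
$m_A$ [GeV] & 200 & 250 & 300\\
\hline
$\sigma_{\rm SM}$ [pb] & 16.9 & 12.5 & 9.8\\
$F_A$ & 1.138 & 1.251 & 1.470\\
$F_H$ & 1.092 & 1.159 & 1.273\\
$\alpha_s$ & 0.106 & 0.103 & 0.100\\
$\overline m_b$ [GeV] & 2.69 & 2.65 & 2.62\\
\hline
$\Gamma_{\tau\tau}$ [MeV] & 0.415 & 0.519 & 0.623\\
$\Gamma_{bb}+\Gamma_{cc}$ [MeV] & 3.7 & 4.4 & 5.2\\
$\Gamma_{gg}$ [MeV] & 3.5 & 7.8 & 17.5\\
$\Gamma_{tt^*}$ [MeV] & -- & -- & 3\\
$\Gamma_{hZ}$ [MeV] & -- & 633 & 2900\\
\hline
$\sigma_0$ [pb] & 37 & 29 & 26\\
$\Gamma_0$ [MeV] & 8.8 & 14.7 & 30.3\\
$b$ & 4.7\% & 3.5\% & 2.0\%\\
$r$ & -- & 43 & 95\\
\hline\hline
\end{tabular}
\caption{Pseudoscalar rates at 13~TeV for $\tan\beta=1$. The last block includes the safety margins described in the text.}
\label{tab:rates}
\end{table}

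The inputs are listed in Tab.~\ref{tab:rates}. We obtain $\sigma_0$ from the gluon fusion cross section $\sigma_{\rm SM}$ of an SM-like scalar~\cite{YR4} by the top-loop factor $\frac94(F_A/F_H)^2$, where
\be
F_A=\frac{f}{\tau},\qquad F_H=\frac{3\,[\tau+(\tau-1)f]}{2\tau^2},
\ee
$f=\arcsin^2\!\sqrt\tau$, $\tau=m_A^2/4m_t^2$ and $m_t=172.5~\gev$. The QCD corrections for the two parities are very similar~\cite{HK}. The partial widths are~\cite{Djouadi}
\be
\begin{gathered}
\Gamma_{\tau\tau}=\frac{m_Am_\tau^2}{8\pi v^2},\qquad
\Gamma_{bb}=1.22\,\frac{3m_A\overline m_b^2}{8\pi v^2},\\
\Gamma_{gg}=1.8\,\frac{\alpha_s^2m_A^3F_A^2}{32\pi^3v^2},
\end{gathered}
\ee
where the numerical factors are the QCD corrections. We add $\Gamma_{cc}=0.05\,\Gamma_{bb}$ and the off-shell top decay~\cite{DKZ}.

To allow for scale and PDF uncertainties, bottom loops and rare modes, we lower $\sigma_0$ by 10\% and raise $\Gamma_0$ by 15\%. Both changes weaken our limits. We take $t\ge0.3$, for which the total width is at most about 1\% of $m_A$ and the narrow-width limits apply.

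\section{Alignment Limit}
\label{sec:aligned}

For $c=0$ we have $P=Q=0$, and Eq.~\eqref{eq:master} becomes
\be
\Delta\le\Delta_0(t)\equiv\frac12\Big[m_h^2+\frac{K}{t^2}+\sqrt{U\big(m_h^2+K/t^4\big)}\,\Big].
\label{eq:D0}
\ee
The function $\Delta_0$ decreases from $U$ at $t=1$ to $(229~\gev)^2$ at large $t$, as shown in Tab.~\ref{tab:aligned}. Squaring the equation $\Delta=\Delta_0$ gives
\be
Km_h^2\,t^{-4}+2EK\,t^{-2}=E^2-Um_h^2,
\ee
where $E=2\Delta-m_h^2$. Any splitting above $(229~\gev)^2$ therefore requires $t\le t_{\max}$, with
\be
t_{\max}^2=\frac{EK+\sqrt{KU(E^2-m_h^4)}}{E^2-Um_h^2}.
\label{eq:tmax}
\ee

\begin{table}[t]
\centering
\begin{tabular}{l|ccccccc}
\hline\hline
$\tan\beta$ & 1.5 & 2 & 3 & 5 & 7 & 10 & $\infty$\\
\hline
$\sqrt{\Delta_0}$ [GeV] & 486 & 382 & 296 & 251 & 240 & 234 & 229\\
$m_A^{\max}$ [GeV] & 1251 & 754 & 434 & 301 & 270 & 255 & 241\\
\hline\hline
\end{tabular}
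\caption{Largest splitting in the alignment limit. The decay $H\to AZ$ is closed above $m_A^{\max}=(\Delta_0-m_Z^2)/2m_Z$.}
\label{tab:aligned}
\end{table}

This boundary is optimal for all $t\ge1$. At the point constructed in Sec.~\ref{sec:2hdm} we have $D=K/t^2$ and $\lambda_2\le\lambda_1$. The Cauchy--Schwarz inequality gives
\be
v^2\sqrt{\lambda_1\lambda_2}\ge m_h^2+D\ge v^2|\lambda_+|,
\ee
so Eq.~\eqref{eq:sharp} holds. The required charged Higgs mass is $\mC^2=m_H^2+(\Delta-D)/2-m_h^2$. It differs from $m_H^2$ by at most about $(100~\gev)^2$, and is thus close to a custodial limit.\footnote{Asking for a global minimum does not move the boundary. The criterion is $m_{12}^2(m_{11}^2-\omega^2m_{22}^2)(t-\omega)>0$ with $\omega^4=\lambda_1/\lambda_2$~\cite{BFIS}. For $t>1$ our point has $1<\omega<t$ and $M^2\equiv m_H^2-D>0$. Stationarity gives $m_{11}^2-\omega^2m_{22}^2=M^2(t^2-\omega^2)\cos^2\beta+(\omega^2-1)m_h^2/2>0$.}

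A window with open $H\to AZ$ survives at arbitrarily large $t$, within $m_A<241~\gev$ and $m_H<333~\gev$. As an example, take $m_A=150~\gev$, $m_H=\mC=250~\gev$ and $\lambda_1=5$. For all $t\ge5$, Eq.~\eqref{eq:lam} gives $|\lambda_{2,\dots,5}|<0.9$, $\lambda_{3},\lambda_+>0$ and
\be
\lambda_->-1.07,\qquad \sqrt{\lambda_1\lambda_2}>1.13 .
\ee
This point is stable and unitary, whereas Ref.~\cite{Benbrik} reported no such points at $t=5$, 10 or 20. The allowed interval of $m_{12}^2$ is narrower than $U/t^3$, so random sampling can easily miss it.

For larger splittings the LHC closes the remaining range of $t$. Since $B=0$, the $\tau\tau$ search requires $t^2\ge\sigma_0b/L_{\tau\tau}$. With Tab.~\ref{tab:rates} this is $t>2.69$, $2.05$ and $1.47$ for $m_A=200$, $250$ and $300~\gev$. Inserting these values in Eq.~\eqref{eq:D0}, we find that the aligned Type-I model is excluded for \emph{all} $\tan\beta$ and $m_{12}^2$ if
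\be
m_H>\begin{cases}
372~\gev, & m_A=200~\gev,\\
451~\gev, & m_A=250~\gev,\\
580~\gev, & m_A=300~\gev.
\end{cases}
\label{eq:exclaligned}
\ee
The last two values mostly reflect our use of the weakest $\tau\tau$ limit. A bound $t>3$, as reported in Ref.~\cite{KSS} for a degenerate spectrum, would lower them to 388 and $422~\gev$.

\section{Non-aligned Case: $A\to hZ$}
\label{sec:general}

The exclusion of the previous section can be evaded by a small misalignment, because $c$ enters Eq.~\eqref{eq:master} multiplied by $\delta\,t$. Indeed, let $t\to\infty$ with $tc=(2\Delta-m_h^2)/\delta$, $\mC=m_A$ and $\lambda_1=1$. Then $\lambda_3\to0$ and $\lambda_4=\lambda_5\to\Delta/v^2$, which is stable and unitary for $\Delta<(550~\gev)^2$.

Below we first show that this large-$t$ branch is separated from the low-$t$ one by a gap. We then bound $\text{BR}(A\to hZ)$ from below, and finally combine both with the LHC searches.

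\subsection{$\tan\beta$ vs.\ $\cos(\beta-\alpha)$}
\label{sec:gap}

We can choose $k$ so that the square bracket in Eq.~\eqref{eq:family} vanishes. With $u=c/s$, this happens at
\be
k(u)=\frac{t^2\,\big[t^3-3t+u\,(3t^2-1)\big]}{(t^2+1)\,\big[2t-u\,(t^2-1)\big]}.
\label{eq:ku}
\ee
Whenever $k(u)$ is positive and finite, we obtain
\be
m_H^2-m_A^2\le G\big(k(u)\big).
\label{eq:gap}
\ee
The right-hand side depends only on the two mixing angles, and not on the mass scale. In the decoupling regime $u\to0$, and it reduces to
\be
\cot^2 2\beta\,\Big[m_h^2+\frac{4U}{(t^2+1)(t^2-3)}\Big],\qquad t>\sqrt3 .
\ee
This function has a minimum near $t=3.5$, where it equals $(288~\gev)^2$. The gap arises because a positive $c$ raises $\lambda_-$ but lowers $\lambda_2$, and at intermediate $t$ the potential cannot be stabilized in this way.

\begin{table}[t]
\centering
\begin{tabular}{l|ccccc}
\hline\hline
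$\tan\beta$ & 2.5 & 3 & 4 & 5 & 6\\
\hline
$c=+0.2$ & 329 & 317 & 363 & 463 & 608\\
$c=+0.05$ & 330 & 299 & 307 & 354 & 416\\
$c=-0.2$ & 395 & 307 & 270 & 280 & 306\\
\hline\hline
\end{tabular}
\caption{Upper bound on $\sqrt{m_H^2-m_A^2}$ in GeV from Eq.~\eqref{eq:gap}, valid for any masses and any $m_{12}^2$.}
\label{tab:gap}
\end{table}

For $|c|\le0.2$ and $2.5\le t\le6$, $k(u)$ is positive and increases with $u$. Since $G$ is convex in $k$, its largest value on an interval of $c$ lies at an endpoint. The values in Tab.~\ref{tab:gap} thus cover the whole range. For example, no spectrum with $\Delta>(363~\gev)^2$ exists for $3\le t\le4$. The decay $H\to AZ$ is closed for $m_A>505~\gev$ at $t=3$, and for $m_A>676~\gev$ at $t=4$.

The gap is wider for heavy spectra. Suppose that $m_A\ge1$~TeV and that $H\to AZ$ is open, so that $\Delta>(436~\gev)^2$ and $\delta>(1084~\gev)^2$. For $2.5\le t\le6$ and $0.05\le c\le0.2$,
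\be
tQ>2sc-(t-1/t)\,c^2>0.085,
\ee
where the second step follows from concavity in $c$. Hence $t\,\delta\,Q>(316~\gev)^2$, while $tY_0<(310~\gev)^2$. This violates $Y\ge0$ and leaves only $-0.2\le c<0.05$. There the last two rows of Tab.~\ref{tab:gap} apply, and the bound is largest at $t=6$, where it gives $\Delta\le(416~\gev)^2$. This contradicts our assumption. The decay $H\to AZ$ is therefore closed in the entire band $2.5\le t\le6$ for $m_A\ge1$~TeV.

\subsection{$\text{BR}(A\to hZ)$ vs.\ $\tan\beta$}

We now take $k=k_0\equiv\frac12\sqrt{U/Y_0}$ in Eq.~\eqref{eq:family}, for which $G(k_0)=\Delta_0(t)$. From $Y_0>m_h^2$ and $Y_0>K/t^4$ we have $k_0<2.85$ and $k_0<0.508\,t^2$. The first inequality gives $0<a_2<6$ for $t\ge1$, and $|a_1|\le t-3/t$ for $t\ge3$. The second gives $-4.2/t\le a_1\le2$ for $t\le3$. Therefore
\be
\Delta\le\Delta_0(t)+\frac{\delta}{2}\big(\bar a\,|c|+6c^2\big),
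\label{eq:floor}
\ee
with
\be
\bar a=\begin{cases}\max(2,\,4.2/t), & 1\le t\le3,\\ t-3/t, & t\ge3.\end{cases}
\ee
Any splitting above $\Delta_0(t)$ requires a nonzero $|c|$.

Let $\xi=t|c|$ and $w=2[\Delta-\Delta_0(3)]/\delta$, and assume $w>0$, that is $\Delta>(296~\gev)^2$. For $t\ge3$ we have $\Delta_0(t)\le\Delta_0(3)$, and Eq.~\eqref{eq:floor} gives
\be
w\le\xi+\frac{3\xi(2\xi-1)}{t^2}\le\max\Big[\xi,\ \tfrac23\,\xi(1+\xi)\Big].
\ee
It follows that
\be
\xi\ge\xi_0\equiv\min\Big[w,\ \tfrac12\big(\sqrt{1+6w}-1\big)\Big].
\ee
By Eq.~\eqref{eq:BR}, the branching fraction depends on the angles only through $\xi$. For all $t\ge3$, all $c$ and all $m_{12}^2$ we obtain
\be
\text{BR}(A\to hZ)\ge\frac{r\,\xi_0^2}{1+r\,\xi_0^2}.
\label{eq:Bmin}
\ee

For $(m_A,m_H)=(250,500)~\gev$ we find $\xi_0=0.73$ and $B>0.95$. For $(300,600)~\gev$ we find $\xi_0=0.85$ and $B>0.98$. The bound remains useful above the top threshold. At $(400,600)~\gev$ we have $\xi_0=0.60$ and $\Gamma_{hZ}=12.4~\gev$. Taking $\Gamma_0=18~\gev$, which is 1.5 times the leading-order $t\bar t$ width, gives $B>0.19$.

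For the first two spectra the decay $A\to bb$ is thus suppressed by a factor of at least 20 at every $t\ge3$. The exotic decay then leads to $H\to AZ\to hZZ$, and hardly contributes to the $bb\ell\ell$ resonance used in Ref.~\cite{KSS}.

\subsection{$m_A$ vs.\ $m_H$}

For $m_A>m_h+m_Z$ the two searches require
\be
\frac{\sigma_0B}{t^2}\le L_{hZ},\qquad \frac{\sigma_0(1-B)}{t^2}\le\frac{L_{\tau\tau}}{b}.
\label{eq:two}
\ee
Their sum does not depend on $B$, and gives for any mixing
\be
t^2\ge t_0^2\equiv\frac{\sigma_0}{L_{hZ}+L_{\tau\tau}/b}.
\ee
This is $t_0=1.95$ for $m_A=250~\gev$ and $t_0=1.43$ for $m_A=300~\gev$. For $t^2<\sigma_0/L_{hZ}$, the first condition in Eq.~\eqref{eq:two} also limits the mixing:
\be
c^2\le\bar c^{\,2}(t)\equiv\frac{L_{hZ}}{r\,(\sigma_0-L_{hZ}\,t^2)}.
\label{eq:cbar}
\ee

We can now compare this upper limit on $|c|$ with the lower limit from stability. Consider an interval $t_a\le t\le t_b$. On it $\Delta_0(t)\le\Delta_0(t_a)$ and $|c|\le\bar c\equiv\bar c(t_b)$. Let $\eta=(\bar a\,\bar c+6\bar c^{\,2})/2$, with $\bar a$ taken at its largest value on the interval. Equation~\eqref{eq:floor} gives $\Delta\le\Delta_0(t_a)+\eta\,\delta$, or
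\be
m_H^2\le\frac{m_A^2+\Delta_0(t_a)-\eta\,m_h^2}{1-\eta}.
\label{eq:mHmax}
\ee

\begin{table}[t]
\centering
\begin{tabular}{c|c|ccc|c|c}
\hline\hline
$m_A$ & $[t_a,t_b]$ & $\bar c$ & $\bar a$ & $\eta$ & $\sqrt{\Delta_0(t_a)}$ & $m_H^{\max}$\\
\hline
250 & $[1.95,\,3]$ & 0.027 & 2.16 & 0.032 & 389.5 & 470\\
250 & $[3,\,6]$ & 0.066 & 5.5 & 0.20 & 295.9 & 429\\
\hline
300 & $[1.43,\,3]$ & 0.0194 & 2.94 & 0.030 & 507.8 & 599\\
300 & $[3,\,6]$ & 0.096 & 5.5 & 0.30 & 295.9 & 497\\
\hline\hline
\end{tabular}
\caption{Largest $m_H$ allowed by Eq.~\eqref{eq:mHmax} in the Type-I 2HDM, for any $\cos(\beta-\alpha)$ and $m_{12}^2$. Masses are in GeV.}
\label{tab:final}
\end{table}

In Tab.~\ref{tab:final} we evaluate this bound on the two intervals that cover $t_0\le t\le6$. We conclude that
\be
\tan\beta>6\quad\text{for}\quad
\begin{cases}
m_A=250~\gev,\ m_H>470~\gev,\\
m_A=300~\gev,\ m_H>600~\gev,
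\end{cases}
\label{eq:final}
\ee
for every $m_{12}^2$, every $\mC\ge m_A$ and every mixing angle compatible with the Higgs data.

A search for $A\to hZ$ alone always leaves a strip around $c=0$ unconstrained. In that strip the conventional searches of Ref.~\cite{KSS} reach only $\tan\beta\approx3$. For these spectra vacuum stability removes the strip, so that nearly the full reach of $A\to hZ$ applies. This reach is $\sqrt{\sigma_0/L_{hZ}}$, and it doubles when $L_{hZ}$ is reduced by a factor of four.

\section{Conclusion and Outlook}
\label{sec:con}

Limits from exotic Higgs decays are usually drawn in planes with fixed mixing angles and fixed $m_{12}^2$. In this study we considered the inverted hierarchy of the 2HDM with these parameters left free. We combined the resulting bound on the mass splitting, Eq.~\eqref{eq:master}, with searches for the pseudoscalar in the Type-I model. Our main findings are the following.

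\begin{itemize}
\item In the alignment limit, a splitting $m_H^2-m_A^2>(229~\gev)^2$ implies the optimal upper bound on $\tan\beta$ given in Eq.~\eqref{eq:tmax}. Smaller splittings can keep $H\to AZ$ open at any $\tan\beta$, provided $m_A<241~\gev$.

\item Together with $A\to\tau\tau$, this bound excludes the aligned spectra of Eq.~\eqref{eq:exclaligned} for all $\tan\beta$. This includes the large values at which the exotic decay searches have no reach.

\item For $|\cos(\beta-\alpha)|\le0.2$, large splittings are forbidden at intermediate $\tan\beta$, whatever the mass scale. For $m_A\ge1$~TeV, $H\to AZ$ is closed throughout $2.5\le\tan\beta\le6$.

\item For $m_H^2-m_A^2>(296~\gev)^2$ and $\tan\beta\ge3$, the decay $A\to hZ$ has the minimal branching fraction of Eq.~\eqref{eq:Bmin}. It exceeds 95\% for our two benchmark spectra below the top threshold.

\item The existing searches then require $\tan\beta>6$ for the spectra of Eq.~\eqref{eq:final}, independently of the mixing.
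\end{itemize}

These results have a limited scope. They do not improve the limits on the opposite ordering $m_A>m_H$, and they leave the misaligned branch at large $\tan\beta$ open. The theoretical bounds hold at tree level and depend on the unitarity criterion. Replacing $8\pi$ by $16\pi$, for instance, raises the threshold of $229~\gev$ to $266~\gev$. Our collider numbers use only the weakest published value of each limit. Mass-dependent limits can be inserted directly in Eqs.~\eqref{eq:two}--\eqref{eq:mHmax} and will enlarge the excluded regions.

On the surviving branch, single production is suppressed by $1/\tan^2\beta$, but electroweak production of $HA$ and $H^\pm A$ is not. Since the bound on $\text{BR}(A\to hZ)$ also holds at arbitrarily large $\tan\beta$, final states with two $hZ$ pairs are a natural target for future searches.

\begin{thebibliography}{99}
\bibitem{ATLASh} ATLAS Collaboration, Phys.\ Lett.\ B {\bf 716} (2012) 1, arXiv:1207.7214.
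\bibitem{CMSh} CMS Collaboration, Phys.\ Lett.\ B {\bf 716} (2012) 30, arXiv:1207.7235.
\bibitem{Branco} G.~C.~Branco {\it et al.}, Phys.\ Rept.\ {\bf 516} (2012) 1, arXiv:1106.0034.
\bibitem{Coleppa} B.~Coleppa, F.~Kling and S.~Su, JHEP {\bf 09} (2014) 161, arXiv:1404.1922.
\bibitem{Dorsch14} G.~C.~Dorsch, S.~J.~Huber, K.~Mimasu and J.~M.~No, Phys.\ Rev.\ Lett.\ {\bf 113} (2014) 211802, arXiv:1405.5537.
\bibitem{KSS} F.~Kling, S.~Su and W.~Su, JHEP {\bf 06} (2020) 163, arXiv:2004.04172.
\bibitem{CMSZA} CMS Collaboration, JHEP {\bf 03} (2020) 055, arXiv:1911.03781.
\bibitem{ATLASZH} ATLAS Collaboration, Eur.\ Phys.\ J.\ C {\bf 81} (2021) 396, arXiv:2011.05639.
\bibitem{ATLASZHtt} ATLAS Collaboration, arXiv:2311.04033.
\bibitem{LSSS} J.~Li, H.~Song, S.~Su and W.~Su, arXiv:2412.04572.
\bibitem{HiggsTools} H.~Bahl, T.~Biek\"otter, S.~Heinemeyer, K.~Radchenko Serdula and G.~Weiglein, arXiv:2608.05401.
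\bibitem{KNS} F.~Kling, J.~M.~No and S.~Su, JHEP {\bf 09} (2016) 093, arXiv:1604.01406.
\bibitem{Dorsch16} G.~C.~Dorsch, S.~J.~Huber, K.~Mimasu and J.~M.~No, Phys.\ Rev.\ D {\bf 93} (2016) 115033, arXiv:1601.04545.
\bibitem{Benbrik} R.~Benbrik, H.~Day-Hall, S.~Moretti and S.~Semlali, arXiv:2006.05177.
\bibitem{DM} N.~G.~Deshpande and E.~Ma, Phys.\ Rev.\ D {\bf 18} (1978) 2574.
\bibitem{GH} J.~F.~Gunion and H.~E.~Haber, Phys.\ Rev.\ D {\bf 67} (2003) 075019, arXiv:hep-ph/0207010.
\bibitem{KKT} S.~Kanemura, T.~Kubota and E.~Takasugi, Phys.\ Lett.\ B {\bf 313} (1993) 155, arXiv:hep-ph/9303263.
\bibitem{AAN} A.~G.~Akeroyd, A.~Arhrib and E.~M.~Naimi, Phys.\ Lett.\ B {\bf 490} (2000) 119, arXiv:hep-ph/0006035.
\bibitem{ADP} G.~Arcadi, A.~Djouadi and S.~Profumo, arXiv:2606.23457.
\bibitem{ATLAStautau} ATLAS Collaboration, Phys.\ Rev.\ Lett.\ {\bf 125} (2020) 051801, arXiv:2002.12223.
\bibitem{ATLASZh} ATLAS Collaboration, arXiv:2207.00230.
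\bibitem{YR4} LHC Higgs Cross Section Working Group, arXiv:1610.07922.
\bibitem{HK} R.~V.~Harlander and W.~B.~Kilgore, JHEP {\bf 10} (2002) 017, arXiv:hep-ph/0208096.
\bibitem{Djouadi} A.~Djouadi, Phys.\ Rept.\ {\bf 459} (2008) 1, arXiv:hep-ph/0503173.
\bibitem{DKZ} A.~Djouadi, J.~Kalinowski and P.~M.~Zerwas, Z.\ Phys.\ C {\bf 70} (1996) 435, arXiv:hep-ph/9511342.
\bibitem{BFIS} A.~Barroso, P.~M.~Ferreira, I.~P.~Ivanov and R.~Santos, JHEP {\bf 06} (2013) 045, arXiv:1303.5098.
\end{thebibliography}

\end{document}
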